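# Subexponential checking is enough for the Lonely Runner Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the Lonely Runner Conjecture holds for $n-1$ speeds. We prove that every primitive counterexample with $n$ speeds, and every primitive tight instance, has all its speeds at most $\exp(n^{3/4}(\log n)^{O(1)})$. The best previous bounds have the form $\exp(\Theta(n\log n))$.

## 1. Introduction

Let $\|x\|$ be the distance from $x$ to the nearest integer. For a vector $v=(v_1,\dots,v_n)$ of positive integers put
$$\mathrm{ML}(v)=\max_{t\in\mathbb R}\min_i\|tv_i\|,\qquad \kappa_n=\inf_v \mathrm{ML}(v).$$
The union bound and Dirichlet's theorem give $\frac1{2n}\le\kappa_n\le\frac1{n+1}$. The Lonely Runner Conjecture of Wills and Cusick for $n$ speeds ($n+1$ runners) states that $\kappa_n=\frac1{n+1}$. We call $v$ *primitive* if $\gcd(v_1,\dots,v_n)=1$, and *tight* if $\mathrm{ML}(v)=\frac1{n+1}$.

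### Previous results

Assume the conjecture for fewer than $n$ speeds.

- Tao [11] showed that it suffices to check speeds up to $n^{O(n^2)}$.
- Malikiosis, Santos and Schymura [9, Theorem A] showed that a primitive counterexample satisfies
$$\sum_{S\subseteq[n]}\gcd(v_i:i\in S)\le\binom{n+1}2^{n-1}.\tag{1}$$
Independently, Giri and Kravitz [8] bounded the speeds by roughly $n^{5n/2}$.
- Allikvere [1] obtained $\sum v_i<(n+1)!\,n!/2^n$; see also [12]. Under a numerical condition, verified for $n=13,14$, he also proved a sharper "flag bound" and used it to settle those cases. The constant in that bound has size $n^{(3/2+o(1))n}$.

To our knowledge, no bound of the form $e^{O(n)}$ was known.

### New results

**Theorem 1.** There is an absolute constant $C_0$ with the following property. If $n\ge3$, $v\in\mathbb Z_{>0}^n$ is primitive, and $\mathrm{ML}(v)\le\kappa_{n-1}-n^{-3}$, then
$$\max_i v_i\le\exp\big(n^{3/4}(\log n)^{C_0}\big).$$

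The theorem is unconditional. Since $\frac1{n+1}\le\frac1n-n^{-3}$, it has the following consequence.

**Corollary 2.** If the Lonely Runner Conjecture holds for $n-1$ speeds, then every primitive counterexample and every primitive tight instance with $n\ge 3$ speeds satisfies $\max_i v_i\le\exp(n^{3/4}(\log n)^{C_0})$.

In particular, the right side of (1) can be replaced by $2^{n+o(n)}$. The left side is at least $2^n-1$ for every $v$. The constant $C_0$ is effective but very large, so we do not improve the numerical bounds of [1] for small $n$.

### Outline

We show that the numbers $\sqrt2v_1,\dots,\sqrt2v_n$ have a good simultaneous approximation whose denominator is far smaller than Dirichlet's theorem provides. By Lemma 3, this bounds the speeds.

Consider times $t_0+js$, with $j$ an integer. Call runner $i$ *major* if $sv_i$ is very close to a rational with small denominator. We alternate two steps, each of which replaces $s$ by an integer multiple.

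1. Proposition 6 either finds the approximation, or finds a distribution of times at which all major runners avoid the origin with probability bounded below. The key is to delete some runners and put *differences* of other speeds in their place.
2. The other runners must then cover these times. Using a cubic inequality, Proposition 7 deduces that a positive proportion of the runners are generated by $O(\log n)$ of them. Dirichlet's theorem in dimension $O(\log n)$ makes these runners major.

The process must stop after a bounded number of rounds.

Some ingredients are borrowed. Lemma 3 is a form of the two-dimensional argument of [8, 9]. Changing the time while keeping many runners fixed is the "pre-jump" idea of [6]. Section 5 uses ball growing [4], and a weighted form of the span-growing argument behind logarithmic rank bounds for Sylvester–Gallai configurations (see [10]).

## 2. Conventions and tools

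Fix $v$ as in Theorem 1 and put
$$\kappa=\kappa_{n-1}\in\Big[\frac1{2n},\frac1n\Big],\qquad \delta=\kappa-n^{-3},\qquad \varepsilon=n^{-4}.$$
We use two facts.

**(Cover)** For every real $t$, some $i$ has $\|tv_i\|\le\delta$.

**(Fewer)** For any list of at most $n-1$ nonzero integers there is a real $t$ with $\|tu\|\ge\kappa$ for every $u$ in the list.

Together they imply that the $v_i$ are distinct.

Let $B\ge3$ be a constant, to be fixed in Section 6, and put
$$L=\lceil(\log n)^B\rceil,\qquad H=n^{3/4}L^8.$$
Except in Lemma 3, we assume that $n$ is large in terms of $B$ and all other constants. Implied constants do not depend on $B$. We write $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x)$.

A real number is *$(h,J)$-major* if it lies in
$$\mathfrak M(h,J)=\Big\{\frac aq+\frac\beta J:\ a,q\in\mathbb Z,\ 1\le q\le e^h,\ |\beta|\le e^h\Big\}.$$
When $J>2e^{3h}$, the reduced fraction $a/q$ and the number $\beta$ are unique. A tuple $\theta=(\theta_1,\dots,\theta_r)$ is *$(h,J)$-dependent* if $m\cdot\theta\in\mathfrak M(h,J)$ for some nonzero $m\in\mathbb Z^r$ with $|m|_\infty\le e^h$. Otherwise it is *$(h,J)$-independent*.

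We cite four results.

- **Local lemma** [3, Lemma 5.1.1]. Let finitely many events $F_i$ be determined by independent random variables. Suppose that for each $i$, the event $F_i$ and the events sharing a variable with it have total probability at most $1/4$. Then no $F_i$ occurs with probability at least $\prod_i(1-2\mathbb P(F_i))$.
- **Erdős–Turán–Koksma inequality** [7, Theorem 1.21]. For a positive measure $\nu$ of mass at most $1$ on $[0,1)^d$, a box $\mathcal B$, and $M\ge1$,
$$\big|\nu(\mathcal B)-\nu([0,1)^d)\operatorname{vol}\mathcal B\big|=O_d\Big(\frac1M+\sum_{0<|m|_\infty\le M}|\hat\nu(m)|\Big).$$
- **Bazzi's theorem** [5]. There is $k=O(\log^2(M/\eta))$ such that, for every DNF formula with $M$ terms, its acceptance probability under any $k$-wise independent distribution of unbiased bits is within $\eta$ of that under the uniform distribution.
- **Alon–Goldreich–Mansour** [2]. If every $k$ of $N$ random bits are within total variation distance $\eta$ of uniform, then their joint law is within $N^{O(k)}\eta$ of a $k$-wise independent law of unbiased bits.

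**Lemma 3.** If $\|sv_i\|\le\varepsilon$ for all $i$, then $\|s\|\le\varepsilon/\max_iv_i$.

*Proof.* Write $sv=m+w$ with $m\in\mathbb Z^n$ and $|w|_\infty\le\varepsilon$. If $w=\lambda v$ for some real $\lambda$, then $s-\lambda\in\mathbb Z$ by primitivity, and the claim follows.

Otherwise the ratios $m_l/v_l$ are not all equal. Choose two consecutive distinct values $m_i/v_i<m_k/v_k$ and put
$$u=(v_i+v_k)m-(m_i+m_k)v.$$
The mediant $(m_i+m_k)/(v_i+v_k)$ lies strictly between these values, so no coordinate of $u$ vanishes. Also $u_i=-u_k$. By (Fewer), some real multiple $x$ of $u$ has $\|x_l\|\ge\kappa$ for all $l$.

Write $x=av+bw$, and let $b'$ be an integer nearest to $b$. Then $(a+b's)v\equiv av+b'w\pmod{\mathbb Z^n}$. Every coordinate of this vector is at distance at least $\kappa-\varepsilon/2>\delta$ from $\mathbb Z$, contradicting (Cover). ∎

**Lemma 4.** Let $S$ be sufficiently large. Let $Y,Y'$ be random vectors in the same product of at most $e^S$ sets, each of size at most $e^S$. Suppose that $Y$ has independent coordinates, and that on every set of at most $S^5$ coordinates the laws of $Y$ and $Y'$ are within total variation distance $e^{-S^7}$. If $E$ is a union of at most $e^S$ events, each depending on at most $S$ coordinates, then
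$$\mathbb P(Y'\in E)=\mathbb P(Y\in E)+O(e^{-S}).$$

*Proof.* For each coordinate $r$, partition $[0,1)$ into intervals of lengths $\mathbb P(Y_r=a)$, one for each value $a$. Encode $a$ by the first $b=\lceil5S\rceil$ binary digits of a uniformly random point of its interval, or arbitrarily if the interval is empty. Do this independently in each coordinate. Decode a string as the value whose interval contains the corresponding dyadic rational.

The encoding of $Y$ is exactly uniform. A coordinate of $Y$ is decoded wrongly with probability at most $e^S2^{-b}\le e^{-2S}$. For $Y'$ this probability is larger by at most $e^{-S^7}$. So each vector is decoded correctly with probability $1-O(e^{-S})$.

The event that the decoded vector lies in $E$ is a DNF formula with at most $e^S2^{bS}$ terms in $N\le be^S$ bits. Bazzi's theorem applies with error $e^{-S}$ and $k=O(S^4)\le S^5$. Any $k$ bits of the encoding of $Y'$ are within $e^{-S^7}$ of uniform. Hence that encoding is within $e^{O(S^5)-S^7}$ of a $k$-wise independent law, and the lemma follows. ∎

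## 3. Sifted progressions

A *sieve* is a family of subsets $A_p\subseteq\mathbb Z_p$ of the $p$-adic integers, one for each prime, with two properties. First, $A_p$ is a union of residue classes modulo the largest power of $p$ not exceeding $n$. Second, the Haar measures $\omega_p$ of the complements satisfy
$$\omega_p\le1/L,\qquad\sum_p\omega_p\le\sqrt n.$$
In particular $A_p=\mathbb Z_p$ for $p>n$.

Given a sieve and $J\ge e^H$, let $j$ be uniform among the integers in $[0,J)$ that lie in every $A_p$. The proof below shows that such integers exist. We compare $(j,j/J)$ with the *model* $(z,y)$. Here $z=(z_p)_p$, each $z_p$ is uniform in $A_p$, $y$ is uniform in $[0,1)$, and all these variables are independent. By the Chinese remainder theorem, $z\bmod q$ and $az/q\bmod1$ are well defined.

**Lemma 5.** Let $\log^3n\le h\le L$ and $g=h/(10\log n)$. Let $(\theta_1,\dots,\theta_r)$ be $(h,J)$-independent, where $0\le r\le3$, and let $q\le e^g$ be a positive integer. For every residue $c$ and every box $\mathcal B\subseteq[0,1)^{r+1}$,
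$$\mathbb P\Big(j\equiv c\ (\mathrm{mod}\ q),\ \big(\tfrac jJ,\{\tfrac{j\theta_1}q\},\dots,\{\tfrac{j\theta_r}q\}\big)\in\mathcal B\Big)=\mathbb P(z\equiv c\ (\mathrm{mod}\ q))\operatorname{vol}\mathcal B+O(e^{-g}).$$

*Proof.* Put $l=\lceil20\sqrt n\rceil$ and $Q=n^{5l}$, so that $Q^3\le J$. Let $N(x)$ count the primes with $x\notin A_p$. The Bonferroni inequalities give
$$\Big|1_{N=0}-\sum_{k<l}(-1)^k\binom Nk\Big|\le\binom Nl.$$
Each $\binom Nk$ is a sum of at most $n^{2k}$ indicators of residue classes with moduli at most $n^k$. Under Haar measure, $\binom Nl$ has mean at most $(\sqrt n)^l/l!\le e^{-l}$, and $\{N=0\}$ has measure at least $e^{-2\sqrt n}$. So the mean of $\binom Nl$ over the integers of $[0,J)$ is $O(e^{-l})$.

For a class $c'$ modulo $d\le n^l$, consider
$$\frac1J\sum_{0\le x<J,\ x\equiv c'\ (\mathrm{mod}\ d)}\mathrm e(x\xi).$$
Suppose that $\xi=a/q'+\beta/J$ with $q',|\beta|\le Q$. Split into classes modulo $dq'$ and compare with an integral. The sum then equals the Haar mean of $1_{x\equiv c'}\mathrm e(ax/q')$ times $\int_0^1\mathrm e(\beta y)\,dy$, up to $O(Q^2/J)$. If $\xi$ has no such representation, then $\|d\xi\|>Q/J$ and the sum is $O(1/Q)$.

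Sum over the classes, and normalize using $\xi=0$. In the first case this gives
$$\mathbb E\,\mathrm e(j\xi)=\mathbb E\,\mathrm e(az/q'+\beta y)+O(e^{-\sqrt n}).\tag{2}$$
In the second case it gives $\mathbb E\,\mathrm e(j\xi)=O(e^{-\sqrt n})$.

For reduced $a/q'$, the mean $\mathbb E\,\mathrm e(az/q')$ factors over the prime powers $p^b$ exactly dividing $q'$. A factor vanishes if $p^b>n$. Otherwise its modulus is at most $\omega_p/(1-\omega_p)\le1/e$. Thus $|\mathbb E\,\mathrm e(az/q')|\le\exp(-\log q'/\log n)$. Also $|\mathbb E\,\mathrm e(\beta y)|\le1/|\beta|$. Therefore
$$\xi\notin\mathfrak M(h/2,J)\quad\Longrightarrow\quad\mathbb E\,\mathrm e(j\xi)=O(e^{-5g}).\tag{3}$$

Apply the Erdős–Turán–Koksma inequality with $M=e^g$ to the law of the point in the statement, restricted to the event $j\equiv c\pmod q$. Up to phases, its Fourier coefficient at $(m_0,m)$ is the average over $a\bmod q$ of $\mathbb E\,\mathrm e(j\xi)$, where
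$$\xi=\frac aq+\frac{m_0}J+\frac{m\cdot\theta}q.$$
If $m\ne0$, then $\xi\notin\mathfrak M(h/2,J)$, since otherwise $m\cdot\theta\in\mathfrak M(h,J)$. So (3) applies. If $m=0$ and $m_0\ne0$, the coefficient is $O(e^{-\sqrt n})$ by (2). Also by (2), the total mass is $\mathbb P(z\equiv c)+O(e^{-\sqrt n})$. There are $O(e^{4g})$ coefficients, so the lemma follows. ∎

## 4. Avoiding the major runners

A *configuration* consists of real numbers $s$ and $t_0$, a scale $J\ge e^H$, and a sieve. Whenever $sv_i$ is $(L,J)$-major, write $sv_i=a_i/q_i+\beta_i/J$ for its unique reduced representation. The configuration is *good* if, with probability at least $e^{-13}$ in the model,
$$\|t_0v_i+a_iz/q_i+\beta_iy\|\ge\kappa-\varepsilon\quad\text{for all such }i.\tag{4}$$

**Proposition 6.** Let $s\in\mathbb R$ and $X\ge e^{10H}$. There is a positive integer $D\le e^H$ for which one of the following holds.

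(a) $\|Dsv_i\|\le\varepsilon$ for all $i$.

(b) There is a good configuration $(Ds,t_0,J,(A_p))$ with $Xe^{-H}\le J\le X/D$.

*Proof.* Put
$$\rho=n^{1/4},\qquad P=\rho L^2,\qquad\ell=L^2,\qquad\Delta=\lceil4L^4\sqrt n\rceil,\qquad m_0=\lfloor\log_2n\rfloor+1.$$
A *place* is a prime or the symbol $\infty$. Primes above $P$ are *large*. All other places, including $\infty$, are *small*.

Call $i$ *tame* if $sv_i\in\mathfrak M(2H,X)$. In that case let $sv_i=a_i^0/q_i^0+\beta_i^0/X$ be the unique reduced representation. Steps 1–3 concern only tame indices, apart from the count $k_m$.

**Step 1: large primes.** Start with $D_1=1$. Let $r_i$ be the part of $q_i^0/\gcd(q_i^0,D_1)$ composed of large primes. As long as some prime $p$ divides $r_i$ for more than $\rho$ indices with $r_i\le e^L$, multiply $D_1$ by $p$ and update the $r_i$.

Each such step lowers $\sum_i\min(L,\log r_i)$ by at least $\rho\log p$. So the process stops with $\log D_1\le nL/\rho=n^{3/4}L$. Now every prime divides at most $\rho$ of the $r_i\le e^L$. Since $\sum_{p\le e^L}1/p\le L$,
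$$\sum_{1<r_i\le e^L}\frac1{r_i}\le\rho L,\qquad\sum_{\substack{r_i\le e^L\\ r_i\text{ composite}}}\frac1{r_i}\le\frac{\rho L}P=\frac1L.\tag{5}$$

**Step 2: small places.** For a small prime $p$, let $x_{ip}$ be the exponent of $p$ in $q_i^0$. Let $x_{i\infty}$ be the least integer $x\ge0$ with $2^{-x}|\beta_i^0|\le\varepsilon$. Call $i$ *settled at level $m$* if it is tame, $r_i=1$, and $x_{ip}\le m\Delta$ at every small place. Let $k_m$ count the indices in $[n]$ that are not settled at level $m$. Our parameters satisfy
$$D_1\Big(2\prod_{p\le P}p\Big)^{m_0\Delta}\le e^H.\tag{6}$$

If $k_{m_0}=0$, take $D=D_1\prod_{p\le P}p^{m_0\Delta}$. Every $q_i^0$ divides $D$, so $\|Dsv_i\|\le e^{3H}/X\le\varepsilon$, and (a) holds.

Otherwise, since $k_0\le n<2^{m_0}$, some $0\le m<m_0$ has $k_{m+1}\ge k_m/2>0$. Fix this $m$. Put $\lambda=1/(2L^3\sqrt n)$. For each small place let
$$u_p=(m+1)\Delta-2\ell-\Gamma_p,$$
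where the $\Gamma_p$ are independent and $\mathbb P(\Gamma_p=g)=\lambda(1-\lambda)^g$ for integers $g\ge0$. For every integer $x$,
$$\mathbb P(x\le u_p+2\ell\mid x>u_p)\le\eta:=2\ell\lambda=\frac1{L\sqrt n}.$$

Let $S_i$ be the set of small places with $x_{ip}>u_p$. Call $i$ a *window index* if $S_i\ne\emptyset$ and $x_{ip}\le u_p+2\ell$ at every small place. Conditionally on $S_i$, this has probability at most $\eta^{|S_i|}$. We claim that the following all hold with probability $1-o(1)$.

1. $u_p\ge m\Delta$ for every small place.
2. Every window index has $|S_i|=1$.
3. There are at most $\sqrt{k_m}/2$ window indices.
4. The sum of $1/r_i$ over window indices with $1<r_i\le e^L$ is at most $1/L$.

Property 1 fails with probability at most $(P+1)e^{-L}$. Property 2 fails with probability at most $n\eta^2=L^{-2}$. When property 1 holds, window indices are unsettled at level $m$. The expected number of unsettled window indices is at most $k_m\eta\le\sqrt{k_m}/L$. By (5), the sum in property 4 has mean at most $\eta\rho L=n^{-1/4}$. Markov's inequality now proves the claim. Fix such a choice of the $u_p$.

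**Step 3: choosing $t_0$ and $D$.** Let $W$ be the set of window indices with $r_i=1$. Apply (Fewer) to the list consisting of

- the speeds $v_i$ with $i$ settled at level $m+1$, and
- the differences $v_i-v_{i'}$ with $i<i'$ in $W$.

The list has at most $n-k_{m+1}+k_m/8<n$ members. Let $t_0$ be the resulting time, and put $\theta_i=t_0v_i$. The points $\theta_i$ with $i\in W$ are $\frac1{2n}$-separated modulo $1$. Hence, for every random variable $\zeta$,
$$\sum_{i\in W}\mathbb P(\|\theta_i+\zeta\|\le1/n)\le5.\tag{7}$$

Let $W_p=\{i\in W:S_i=\{p\}\}$. For each small place $p$ and each integer $0\le d<\ell$ we define a *load* $\Lambda_p(d)$.

For a prime $p$, consider those $i\in W_p$ for which $b=x_{ip}-u_p-d$ satisfies $1<p^b\le n$. The load is the sum over these $i$ of $\mathbb P(\|\theta_i+\zeta_b\|\le1/n)$, where $\zeta_b$ is uniform on $p^{-b}\mathbb Z/\mathbb Z$. As $d$ varies, each pair $(i,b)$ occurs at most once. So (7) gives $\sum_d\Lambda_p(d)\le5\log_2n$.

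For $p=\infty$, consider those $i\in W_\infty$ for which $\beta=2^{-u_\infty-d}\beta_i^0$ satisfies $\varepsilon<|\beta|\le1$. The load is the sum over these $i$ of $\mathbb P(\|\theta_i+\beta y\|\le1/n)$. If $2^{-b-1}<|\beta|\le2^{-b}$, the law of $\beta y$ is at most four times the uniform law on $[-2^{-b},2^{-b}]$. Again each pair $(i,b)$ occurs at most once, so $\sum_d\Lambda_\infty(d)=O(\log n)$.

We can therefore choose $d_p$ with $\Lambda_p(d_p)\le1/L$ at every small place. Put
$$D=D_1\prod_{p\le P}p^{u_p+d_p},\qquad J=\frac X{2^{u_\infty+d_\infty}D}.$$
By (6), these lie in the required ranges.

**Step 4: the sieve.** For the rest of the proof, consider only indices with $Dsv_i\in\mathfrak M(L,J)$, and write $Dsv_i=a_i/q_i+\beta_i/J$. Dividing by $D$ shows that such an index is tame. Uniqueness gives
$$q_i=\frac{q_i^0}{\gcd(q_i^0,D)},\qquad\beta_i=2^{-u_\infty-d_\infty}\beta_i^0.$$
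Thus the large-prime part of $q_i$ is $r_i\le e^L$. Moreover $x_{ip}\le u_p+d_p+2L\le u_p+2\ell$ at every small place.

Call a prime *active* for $i$ if it divides $q_i$, and call $\infty$ active if $|\beta_i|>\varepsilon$. If a small place $p$ is active, then $i$ is a window index with $S_i=\{p\}$. So each index has at most one active small place, and at most $2L+1$ active places in all. By Step 1 and property 3, each place is active for at most $\sqrt n$ indices.

An index with no active place is settled at level $m+1$. It has $\|\theta_i\|\ge\kappa$ and $|\beta_i|\le\varepsilon$, so it always satisfies (4).

Next consider the indices whose only active place is a given prime $p$ and which have $q_i\le n$. Let $A_p$ be the set of $x\in\mathbb Z_p$ with $\|\theta_i+a_ix/q_i\|>1/n$ for all these indices. They too then always satisfy (4).

For small $p$ we have $\omega_p\le\Lambda_p(d_p)\le1/L$. For large $p\le n$ we have $\omega_p\le\rho(2/n+1/p)\le3\rho/p\le1/L$. Also $\sum_p\omega_p\le P/L+3\rho L\le\sqrt n$. So $(A_p)$ is a sieve.

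**Step 5: the remaining indices.** For each remaining index define the model event
$$F_i=\{\|\theta_i+a_iz/q_i+\beta_i'y\|\le1/n\},$$
where $\beta_i'=\beta_i$ if $\infty$ is active and $\beta_i'=0$ otherwise. This event depends only on the variables at the active places. If no $F_i$ occurs, then (4) holds.

Choose a product $q'\ge\min(q_i,n)$ of at most $\log_2n+1$ of the prime powers exactly dividing $q_i$. Condition on $y$ and on the $z_p$ with $p\nmid q'$. The law of $z\bmod q'$ is at most $(1-1/L)^{-\log_2n-1}\le2$ times the uniform law. Hence
$$\mathbb P(F_i)\le\frac4n+\frac2{\min(q_i,n)}.\tag{8}$$

We claim that $\mathbb P(F_i)\le6/n+\xi_i$, where $\xi_i\ge0$ and $\sum_i\xi_i=O(1/L)$. If $q_i>n$, take $\xi_i=0$ by (8). If $|\beta_i|>1$, averaging over $y$ gives $\mathbb P(F_i)\le4/n$, so again take $\xi_i=0$. Every other remaining index is of one of three kinds.

- Only $\infty$ is active. These events have total probability at most $\Lambda_\infty(d_\infty)\le1/L$.
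- A small place and a large prime are active. Take $\xi_i=2/r_i$ by (8), and use property 4.
- Two large primes are active. Take $\xi_i=2/r_i$ by (8), and use (5).

This proves the claim. The events sharing a variable with a given $F_i$ therefore have total probability at most $(2L+1)\sqrt n\cdot6/n+O(1/L)=o(1)$. Also $\sum_i\mathbb P(F_i)\le6+o(1)$. By the local lemma, no $F_i$ occurs with probability at least $e^{-12-o(1)}\ge e^{-13}$. This proves (b). ∎

## 5. Making more runners major

A configuration is *initial* if $s=\sqrt2$, $t_0=0$, $A_p=\mathbb Z_p$ for all $p$, and
$$\sqrt2\,k\notin\mathfrak M(L,J)\quad\text{for all integers }k\text{ with }0<|k|\le2e^L\max_iv_i.\tag{9}$$
Condition (9) holds for all sufficiently large $J$.

**Proposition 7.** For every $\sigma\in(0,1]$ there are $c>0$ and $K\ge1$ such that the following holds for large $n$. Let $h_0\ge\log^3n$ and $h_0^K\le L$. Consider a configuration that is either

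(i) initial, or

(ii) good, with at least $\sigma n$ of the numbers $sv_i$ in $\mathfrak M(h_0,J)$.

Then for every positive integer $X$ with $X^{\log^2n}\le J$, there is a positive integer $D\le X^{\log^2n}$ such that
$$\#\{i:Dsv_i\in\mathfrak M(h_0^K,X)\}\ge\#\{i:sv_i\in\mathfrak M(h_0,J)\}+cn.$$

*Proof.* Put $\alpha_i=sv_i$. Dependence always refers to the scale $J$. Let $\gamma>0$ be a constant, sufficiently small in terms of $\sigma$, and put $K=27\cdot25^{\lceil1/\gamma\rceil}$. The constants $c_1,c_2$ below and all implied constants may depend on $\sigma$. They depend on $\gamma$ only where indicated.

Say that $\alpha$ has *complexity at most $u$* over a list $\eta_1,\dots,\eta_r$ if
$$\alpha=\frac{a+\sum_kb_k\eta_k}q+\frac\beta J,\qquad a,b_k,q\in\mathbb Z,\quad1\le q\le e^u,\quad|b_k|,|\beta|\le e^u.$$
Clearing denominators gives the following rule, for any $h\ge1$.

**(Rule)** Let $\alpha$ have complexity at most $u$, and let $\eta$ belong to the list. Suppose that $m'\alpha'+m\alpha+m''\eta\in\mathfrak M(h,J)$, where the coefficients are integers of size at most $e^h$ and $m'\ne0$. Then $\alpha'$ has complexity at most $u+3h$.

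**Step 1: clusters.** For a level $h$, call $i$ *near* if the one-element tuple $(\alpha_i)$ is $h$-dependent, and *far* if it is $h^{25}$-independent. By pigeonhole, for some $h=h_0^{25^k}$ with $0\le k\le\lceil1/\gamma\rceil$, at most $\gamma n$ indices are neither. Fix this $h$ and discard those indices. Near indices are $(2h,J)$-major, and every $(h_0,J)$-major index is near.

Steps 1–5 prove the following claim.

> **Claim.** For some $c=c(\sigma)>0$, at least $cn$ far indices have $\alpha_i$ of complexity at most $h^{26}$ over one common list of $O(\log n)$ numbers.

Join two far indices $i,i'$ by an edge if $(\alpha_i,\alpha_{i'})$ is $h$-dependent. Both coefficients in such a dependence are nonzero.

Choose a vertex. Take the smallest radius for which increasing the radius by one enlarges the ball around this vertex by a factor at most $1+\gamma$. Call that ball a *cluster*. Remove it, discard its outer boundary, and repeat in the remaining graph. This discards at most $\gamma n$ further indices. Each cluster has radius $O_\gamma(\log n)$, and no edge joins different clusters.

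For a cluster $C$, let $\alpha_C$ be the value of $\alpha_i$ at its centre, and let $w_C=|C|/n$ be its *weight*. By (Rule), every $i\in C$ has a representation
$$\alpha_i=\frac{a_i+b_i\alpha_C}{q_i}+\frac{\beta_i}J,\qquad q_i,|b_i|,|\beta_i|\le e^{h^2}.\tag{10}$$
Here $b_i\ne0$, since $i$ is far. In case (i), condition (9) makes every edge an exact linear relation, so we take $a_i=\beta_i=0$. For near indices we use (10) with $b_i=0$ and the reduced major representation.

Call a set of at most three clusters *regular* if the tuple of their numbers $\alpha_C$ is $h^{25}$-independent. The empty set and all singletons are regular.

Suppose that for some regular set $T$ of size one or two, the clusters $C$ with $C\in T$ or $T\cup\{C\}$ irregular have total weight greater than $\gamma$. In the latter situation the dependence has a nonzero coefficient at $\alpha_C$. So (Rule) proves the Claim with $c=\gamma$, using the centres of $T$ as the list.

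We may therefore assume that no such $T$ exists. It follows that
$$w_C\le\gamma\ \text{ for all }C,\qquad\sum_{T\text{ irregular}}\ \prod_{C\in T}w_C\le3\gamma.\tag{11}$$

**Step 2: comparison with independent clusters.** Modulo $1$, the position of a near or clustered runner at time $t_0+js$ is
$$\Pi_i=t_0v_i+\frac{a_iz+b_i(z_C+y_C)}{q_i}+\beta_iy,$$
where $z=j$, $y=j/J$, $z_C=\lfloor j\alpha_C\rfloor$ and $y_C=\{j\alpha_C\}$. We use $\mathbb P,\mathbb E$ for this actual distribution.

We use $\widetilde{\mathbb P},\widetilde{\mathbb E}$ for the following model of the same variables. The pair $(z,y)$ is as in Section 3. Each $z_C$ is Haar distributed in $\prod_p\mathbb Z_p$, each $y_C$ is uniform in $[0,1)$, and all are independent.

Let $\overline\Pi_i$ be obtained from $\Pi_i$ by rounding $y$ and $y_C$ down to multiples of $1/R$, where $R=\lceil e^{2h^2}\rceil$. This changes $\Pi_i$ by at most $\varepsilon$. For a real number $\tau$, to be chosen in Step 3, define
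$$E_i=\{\|\overline\Pi_i\|\le\delta+\varepsilon\},\qquad E_i'=\{\|\overline\Pi_i+\tau v_i\|\le\delta+\varepsilon\}.$$
Then
$$\{\|\Pi_i\|\le\delta\}\subseteq E_i\subseteq\{\|\Pi_i\|\le\delta+2\varepsilon\},$$
and likewise for $E_i'$. Note that $\delta+2\varepsilon<\kappa-\varepsilon<1/n$.

Put $E_C=\bigcup_{i\in C}E_i$ and $E_C'=\bigcup_{i\in C}E_i'$. Let $G$ be the event that $E_i$ occurs for no near $i$. It depends only on $(z,y)$. In case (i) there are no near indices, so $G$ always holds. In case (ii), goodness gives $\widetilde{\mathbb P}(G)\ge e^{-13}$.

In the model, conditionally on $(z,y)$, different clusters are independent. Each clustered $\Pi_i$ is then uniform modulo $1$, because $b_i\ne0$. So each of $E_C,E_C'$ has conditional probability at most $2w_C$.

We need the following comparison.

> **(Transfer)** For regular $T$, the joint law of the indicators of $G$ and of $E_C,E_C'$ for $C\in T$ is the same under $\mathbb P$ and $\widetilde{\mathbb P}$, up to $O(e^{-h^3})$.

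To prove it, apply Lemma 4 with $S=h^3$. The coordinates are the rounded values of $y$ and $y_C$ for $C\in T$, and the residues of $z$ and these $z_C$ modulo the largest power of each prime that does not exceed $e^{h^2}$. They are independent in the model. Each relevant $E_i$ or $E_i'$ depends on $O(h^2)$ of them.

Any $S^5=h^{15}$ coordinates involve only residues modulo some $q\le e^{h^{17}}$. They are determined by $j\bmod q$ and by the cell containing $(j/J,(\{j\alpha_C/q\})_{C\in T})$ in the grid of mesh $1/(qR)$. There are at most $(qR)^5$ possibilities for these data. By Lemma 5 at level $h^{25}$, each has its model probability up to $O(e^{-h^{24}})$. The total variation distance is therefore at most $e^{-h^{21}}=e^{-S^7}$.

Lemma 4 now applies to every union of events chosen from $G^{\mathrm c}$ and the $E_C,E_C'$ with $C\in T$. Inclusion–exclusion gives (Transfer).

**Step 3: a cubic polynomial.** Let $Z$ be the set of clusters for which $E_C$ or $E_C'$ occurs. Divide $Z$ into three types: both events occur, only $E_C$ occurs, or only $E_C'$ occurs. Let $N_0,N_1,N_2$ be the respective counts. Put $N=N_0+N_1$ and $N'=N_0+N_2$, and define
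$$f(x)=(x-1)(x-4)^2,\qquad\Phi=3f(N)+3f(N')-(N_0-1)(N-N')^2.$$
If $N,N'\ge1$, then
$$(N_0-1)(N-N')^2\le2(\min(N,N')-1)\big((N-4)^2+(N'-4)^2\big)\le2f(N)+2f(N').$$
If $NN'=0$, then $N_0=0$. Since $f\ge-16$ on the nonnegative integers, in all cases
$$\Phi\ge f(N)+f(N')-64\cdot1_{NN'=0}.\tag{12}$$
In particular, $\Phi\ge0$ when $NN'\ne0$.

Suppose for a moment that $N_0,N_1,N_2$ are independent Poisson variables with means $\nu,\mu-\nu,\mu-\nu$. Then $f(N)$ has mean $\mu^3-6\mu^2+16\mu-16$, and $\Phi$ has mean
$$\Psi(\mu,\nu)=6(\mu-2)\big((\mu-2)^2+4\big)-2(\nu-1)(\mu-\nu).$$
In the model, conditionally on $(z,y)$, the clusters are independent, and $C$ belongs to $Z$ with probability at most $4w_C\le4\gamma$. So the joint factorial moments of $(N_0,N_1,N_2)$ of order at most three differ by $O(\gamma)$ from those of independent Poisson variables with the same means.

*In case (ii)* take $\tau=0$. For each $(z,y)$ we have $\nu=\mu\le2\sum_Cw_C\le2(1-\sigma)$. Hence $\Psi\le-48\sigma$.

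*In case (i)* we have $b_i/q_i=\alpha_i/\alpha_C$. So the model law of $(\Pi_i)_{i\in C}$ is the law of $(tv_i)_{i\in C}$ for uniform $t\in\mathbb R/\mathbb Z$. Let $U_C$ be the set of $t$ with $\|tv_i\|\le\delta$ for some $i\in C$, and put
$$\mu=\sum_C|U_C|\le2,\qquad\nu(\tau)=\sum_C|U_C\cap(U_C-\tau)|.$$
The model means of $N,N',N_0$ are $\mu,\mu,\nu(\tau)$, up to a rounding error $O(n\varepsilon)$.

If $\mu\le7/4$, take $\tau=0$, which gives $\Psi\le-6$. Otherwise note that $\nu$ is continuous, $\nu(0)=\mu>7/4$, and the mean of $\nu$ is $\sum_C|U_C|^2\le4\gamma$. So we can choose $\tau$ with $\nu(\tau)=3/2$. This gives $\Psi\le-(\mu-3/2)\le-1/4$.

In both cases, for some $c_1=c_1(\sigma)>0$,
$$\widetilde{\mathbb E}(1_G\Phi)\le-c_1+O(\gamma).\tag{13}$$

**Step 4: many dependent triples.** Expanding $\Phi$ in the basis $\binom{N_0}{k_0}\binom{N_1}{k_1}\binom{N_2}{k_2}$ gives
$$\Phi=\sum_{T\subseteq Z,\ |T|\le3}\phi(T),$$
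where $\phi(T)=O(1)$ depends only on the types of the members of $T$. The cubic part of $\Phi$ is
$$3(N_0+N_1)^3+3(N_0+N_2)^3-N_0(N_1-N_2)^2.$$
Its coefficients are nonnegative, so $\phi(T)\ge0$ when $|T|=3$.

Let $\Phi^*$ be the same sum restricted to regular $T$. By (11), $\widetilde{\mathbb E}|\Phi-\Phi^*|=O(\gamma)$. Apply (Transfer) to each of the $O(n^3)$ regular sets. With (13), this gives
$$\mathbb E(1_G\Phi^*)\le-c_1+O(\gamma).\tag{14}$$

Call an irregular triple a *circuit* if all its pairs are regular. Let $I_2$ be the number of irregular pairs in $Z$, and $I_3$ the number of circuits in $Z$. Put $I=I_2+I_3/|Z|$, with $I=0$ if $Z$ is empty. Then $Z$ contains at most $I|Z|$ irregular triples. We claim that, pointwise,
$$\Phi^*\ge-O(1_{NN'=0}+I).\tag{15}$$

If $|Z|$ is at most a large absolute constant, then $|\Phi-\Phi^*|=O(I)$, and (12) gives (15). For larger $|Z|$, (12) gives $\Phi\ge|Z|^3/16$, so
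$$\Phi^*\ge|Z|^3/16-O(I|Z|).$$
If $\Phi^*<0$, this forces $|Z|^2=O(I)$. Since triples contribute nonnegatively, we then have $\Phi^*\ge-O(|Z|^2)\ge-O(I)$. This proves (15).

We now estimate the terms of (15) under the actual distribution. Suppose that $G$ holds and $NN'=0$. Recall that either $\tau=0$ or there are no near indices. By (Cover), some discarded runner is within $\delta$ of the origin at time $t_0+js$ or at time $t_0+\tau+js$. There are at most $2\gamma n$ discarded indices, and each has $(\alpha_i)$ $h$-independent. Lemma 5 with $q=1$ gives
$$\mathbb P(G\cap\{NN'=0\})=O(\gamma).$$

Indices $i,i'$ in different clusters form an $h$-independent pair. By Lemma 5, a specified one of $E_i,E_i'$ and a specified one of $E_{i'},E_{i'}'$ occur together with probability at most $5/n^2$. Hence
$$\mathbb P(C,C'\in Z)\le20w_Cw_{C'}\qquad(C\ne C').$$
With (11), this gives $\mathbb EI_2=O(\gamma)$.

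For a circuit $T$ put $\pi(T)=\mathbb E(1_{T\subseteq Z}/|Z|)$. For sufficiently small $\gamma$, (14), (15) and the last two estimates give a constant $c_2=c_2(\sigma)>0$ with
$$\sum_T\pi(T)\ge c_2,\qquad\sum_{T\ni C,C'}\pi(T)\le20w_Cw_{C'}\quad(C\ne C').\tag{16}$$
The second inequality holds because a pair in $Z$ lies in fewer than $|Z|$ triples in $Z$.

**Step 5: few generators.** Repeatedly delete a cluster $C$ with $\sum_{T\ni C}\pi(T)<c_2w_C/2$, together with the circuits containing it. This removes total mass at most $c_2/2$, so some clusters survive. We now consider only surviving clusters and circuits.

Let $\mathcal S$ be a nonempty set of clusters of total weight $w(\mathcal S)\le c_2/80$. Then
$$\sum_T|T\cap\mathcal S|\,\pi(T)\ge c_2w(\mathcal S)/2.$$
By (16), circuits with at least two members in $\mathcal S$ contribute at most $20w(\mathcal S)^2\le c_2w(\mathcal S)/4$. So the circuits with exactly one member in $\mathcal S$ have mass at least $c_2w(\mathcal S)/4$.

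For a cluster $Y$, let $\mathcal S_Y$ be the set of $C'\notin\mathcal S$ such that $\{C,Y,C'\}$ is a circuit for some $C\in\mathcal S$. By (16), the mass just considered is at most $20\sum_Yw_Yw(\mathcal S_Y)$. Hence some $Y$ satisfies
$$w(\mathcal S_Y)\ge c_2w(\mathcal S)/80.$$

Start with $\mathcal S=\{C\}$ for one surviving cluster, and with the list $(\alpha_C)$. While $w(\mathcal S)\le c_2/80$, add such an $\alpha_Y$ to the list and replace $\mathcal S$ by $\mathcal S\cup\mathcal S_Y$. The initial weight is at least $1/n$, so this takes $O(\log n)$ steps.

All three coefficients in the dependence of a circuit are nonzero. By (Rule), each step raises the largest complexity of a centre in $\mathcal S$ by at most $3h^{25}$. Passing from the centres to the members of their clusters adds $O_\gamma(h\log n)$. The final complexities are at most $h^{26}$. This proves the Claim, with $c=\min(\gamma,c_2/80)$.

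**Step 6: Dirichlet's theorem.** Let $\eta_1,\dots,\eta_r$ be the list from the Claim, so that $r+1\le\log^2n$. Choose $1\le D\le X^r$ with $\|D\eta_k\|\le1/X$ for all $k$. Note that $DX\le J$.

For each index in the Claim, $D\alpha_i=a'/q+\beta'/X$ with $q\le e^{h^{26}}$ and $|\beta'|\le(r+1)e^{h^{26}}$. Thus $D\alpha_i\in\mathfrak M(h^{27},X)$. These indices are far, so none of them was $(h_0,J)$-major. Moreover, $DX\le J$ implies $D\cdot\mathfrak M(h_0,J)\subseteq\mathfrak M(h_0,X)$. Since $h^{27}\le h_0^K$, the proposition follows. ∎

## 6. Proof of Theorem 1

Let $\sigma_0\in(0,1]$ be a valid constant $c$ in Proposition 7 for $\sigma=1$. Let $c$ be the constant for $\sigma=\sigma_0$, and let $K$ be the larger of the two exponents. Put $M=\lceil1/c\rceil$ and fix $B=3K^{M+1}$. These are all absolute constants. For $0\le m\le M+1$ define
$$h_m=(\log n)^{3K^m},\qquad X_m=\big\lceil\exp\big(10H(\log n)^{3(M+1-m)}\big)\big\rceil.$$

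Apply Proposition 7 with $\sigma=1$ and $X=X_1$ to an initial configuration with sufficiently large $J$. We obtain a multiple $s_1$ of $\sqrt2$, by a positive integer at most $X_1^{\log^2n}$, such that at least $\sigma_0n$ of the numbers $s_1v_i$ are $(h_1,X_1)$-major.

Suppose that $1\le m\le M$, and that at least $(\sigma_0+(m-1)c)n$ of the numbers $s_mv_i$ are $(h_m,X_m)$-major. Apply Proposition 6 to $s_m$ and $X_m$, and stop if (a) holds.

Otherwise we obtain a good configuration with step $Ds_m$ and scale $J$. Here
$$J\ge X_me^{-H}\ge X_{m+1}^{\log^2n}.$$
Since $DJ\le X_m$, each $(h_m,X_m)$-major number $s_mv_i$ gives an $(h_m,J)$-major number $Ds_mv_i$. Proposition 7 therefore supplies $D'\le X_{m+1}^{\log^2n}$ such that, with $s_{m+1}=D'Ds_m$, at least $(\sigma_0+mc)n$ of the numbers $s_{m+1}v_i$ are $(h_{m+1},X_{m+1})$-major.

Since $\sigma_0+Mc>1$, alternative (a) occurs for some $m\le M$. Let $D^*$ be the product of all the multipliers used. Then
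$$\|D^*\sqrt2\,v_i\|\le\varepsilon\ \text{ for all }i,\qquad\log D^*=O\big(H(\log n)^{3M+2}\big)\le n^{3/4}(\log n)^{O(1)}.$$
The inequality $|2(D^*)^2-a^2|\ge1$ for integers $a$ gives $\|D^*\sqrt2\|\ge1/(4D^*)$. Lemma 3 now yields
$$\max_iv_i\le4\varepsilon D^*\le D^*.$$
This proves the theorem for all $n$ beyond an absolute constant.

For the remaining $n\ge3$, Dirichlet's theorem supplies $D^*\le n^{4n}$ with $\|D^*\sqrt2\,v_i\|\le\varepsilon$ for all $i$. Lemma 3 again gives $\max_i v_i\le D^*$. Since $\log n>1$, these finitely many cases are covered by increasing $C_0$. ∎

## References

1. J. Allikvere, *Fourteen and fifteen lonely runners*, arXiv:2609.02604 (2026).
2. N. Alon, O. Goldreich and Y. Mansour, *Almost k-wise independence versus k-wise independence*, Inform. Process. Lett. 88 (2003).
3. N. Alon and J. Spencer, *The Probabilistic Method*, Wiley.
4. B. Awerbuch, *Complexity of network synchronization*, J. ACM 32 (1985).
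5. L. Bazzi, *Polylogarithmic independence can fool DNF formulas*, SIAM J. Comput. 38 (2009). See also A. Razborov, *A simple proof of Bazzi's theorem*, ACM Trans. Comput. Theory 1 (2009).
6. W. Bienia, L. Goddyn, P. Gvozdjak, A. Sebő and M. Tarsi, *Flows, view obstructions, and the lonely runner*, J. Combin. Theory Ser. B 72 (1998).
7. M. Drmota and R. Tichy, *Sequences, Discrepancies and Applications*, Lecture Notes in Math. 1651, Springer, 1997.
8. V. Giri and N. Kravitz, *The structure of Lonely Runner spectra*, Math. Proc. Cambridge Philos. Soc. (2026).
9. R. D. Malikiosis, F. Santos and M. Schymura, *Linearly-exponential checking is enough for the Lonely Runner Conjecture and some of its variants*, Forum Math. Sigma 13 (2025), e164.
10. N. Saxena and C. Seshadhri, *From Sylvester–Gallai configurations to rank bounds: improved blackbox identity test for depth-3 circuits*, J. ACM 60 (2013).
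11. T. Tao, *Some remarks on the lonely runner conjecture*, Contrib. Discrete Math. 13 (2018).
12. H. Yi, K. Gill, R. Kim and B. Bu, *Barely lonely runners: four to seven speeds and short odd relations*, arXiv:2610.40694 (2026).
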